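\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=5.64in,height=7.91in,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\Hl{H^{\log}}

\title[Hirzebruch class of conically stratified singularities]
{Positivity of the equivariant Hirzebruch class\\ for conically stratified singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weber asked for a natural class of singularities whose localized Hirzebruch
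classes are positive. We give such a class, defined by a stratification and a
torus action only. For conically stratified singularities we express the
Hirzebruch class by $\chi_y$-genera of transversal slices, twisted by local
systems. Positivity of the twisted classes turns out to be equivalent to
positivity of the genera. It always holds when the singularity and its slices
have finitely many one-dimensional orbits. This covers all toric singularities,
transversal singularities of Schubert varieties and cones over Richardson
varieties.
\end{abstract}

\maketitle

The aim of this paper is to find the reason for a positivity phenomenon
observed in \cite{We}. Let a torus $\T$ act linearly on a vector space $M$ and
let $U\subset M$ be an invariant subvariety. The localized Hirzebruch class
$$H(U)=\frac{td^\T_y(U\hookrightarrow M)_{|0}}{eu(0)}$$
is a rational function of $y$ and of the characters of $\T$. Weber noticed that
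it often has nonnegative coefficients in the variables $\delta=-1-y$ and
$S_w=e^{-w}-1$. He proved this for quadratic cones and for simplicial toric
varieties, and checked it for some Schubert cells. Rationality of the
singularity is not sufficient. He left open the problem of finding a general
class of varieties with this property \cite[\S3, \S14]{We}.

There is an easy necessary condition. The genus $\chi_y(U)$ is a limit of
$H(U)$, so it must have nonnegative coefficients in $\delta$. We show that for
a suitably stratified singularity there are no other obstructions, provided
that slices and local systems of rank one are taken into account. Then we show
that these obstructions vanish when there are finitely many one-dimensional
orbits. In this way toric varieties and Schubert varieties are handled by one
argument, in which neither polytopes nor Weyl groups appear.

\tableofcontents

\section{Positivity and stratifications}\label{results}

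We work over $\C$. All varieties are quasi-projective, not necessarily
irreducible. A \emph{$\T$-cone} is a nonempty closed invariant subvariety $X$ of
a representation $M$ whose weights lie in an open half-space. For a rational
weight $w$ put
$$T^w=e^{-w},\qquad S_w=T^w-1,\qquad\text{and let}\quad \delta=-1-y\,.$$
A coordinate on a line of weight $w$ is said to have \emph{degree} $w$. This
defines a grading of the polynomials on $M$.

\begin{definition}\label{defpos}
A function is \emph{positive} if it can be written as
$$\frac{P}{S_{w_1}S_{w_2}\cdots S_{w_r}}\,,$$
where $P$ is a polynomial with nonnegative coefficients in $\delta$ and in some
variables $S_w$. Here $w$ and $w_i$ are nonzero combinations of the weights of
$M$ with nonnegative rational coefficients.
\end{definition}

This is the shape of the statement for toric varieties in \cite[\S13]{We},
except that we do not fix the denominator in advance. The denominators which
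actually occur are listed in Theorem \ref{main}.

The next definition is recursive with respect to the dimension.

\begin{definition}\label{defcon}
A \emph{conical stratification} of a $\T$-cone $X$ is a finite decomposition
into smooth, connected, locally closed, invariant strata. We demand that the
closure of a stratum is a union of strata, that $\{0\}$ is a stratum, and that
each stratum $U\neq\{0\}$ satisfies two conditions.
\begin{itemize}
\item[(P)] There is a homogeneous polynomial $f_U$ such that
$U=\overline U\setminus\{f_U=0\}$. Its degree is denoted by $w(U)$.
\item[(S)] There is a torus $\T_U$, a homomorphism $\T\to\T_U$ and a conically
stratified $\T_U$-cone $N_U$ with the following property. Some invariant
Zariski open neighbourhoods of $U$ in $X$ and of $U\times\{0\}$ in
$U\times N_U$ are $\T$-equivariantly isomorphic. The isomorphism is the
identity on $U$ and it preserves the stratifications.
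\end{itemize}
We call $N_U$ the \emph{slice} and we put $N_{\{0\}}=X$. The \emph{iterated
slices} of $X$ are $X$ itself, its slices, the slices of those, and so on.
\end{definition}

By a \emph{local system} we always mean one of rank one with finite monodromy.
For a local system $\cL$ on $U$ we define in \S\ref{twisted} the class
$H(U,\cL)$, the genus $\chi_y(U,\cL)$ and the logarithmic class $\Hl(U,\cL)$.
The trivial local system is omitted from the notation.

\begin{theorem}\label{main}
For a conically stratified cone $X$ the following conditions are equivalent:
\begin{enumerate}
\item for every stratum $V$ of every iterated slice and every local system
$\cL$ on $V$ the genus $\chi_y(V,\cL)$ has nonnegative coefficients in $\delta$;
\item for all such $V$ and $\cL$ the class $H(V,\cL)$ is positive.
\end{enumerate}
If they hold, then the classes $\Hl(V,\cL)$ are positive too. Suppose in
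addition that the weights of $M$ are nonnegative combinations of a basis
$t_1,\dots,t_n$ of the character lattice. Then for each stratum $U\subset X$ the
product
\begin{equation}\label{numerator}
H(U)\prod_{\{0\}\neq U'\subset\overline U}S_{w(U')}
\end{equation}
is a polynomial in $\delta,S_{t_1},\dots,S_{t_n}$ with nonnegative integer
coefficients.
\end{theorem}

We can always enlarge $M$ so that the functions $f_U$ become distinct
coordinates. For such an embedding (\ref{numerator}) implies that
$(-1)^{\dim M}mC_*(U\hookrightarrow M)$ is a polynomial with nonnegative
coefficients in $\delta$ and $S_{t_i}$. This is the condition of \cite[\S8,
\S15]{We}. By additivity the same holds for any union of strata, in particular
for $X$.

One-dimensional orbits in a cone will be called \emph{rays}. By a \emph{Deodhar
decomposition} of a variety we mean a finite decomposition into locally closed
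subsets isomorphic to $\C^a\times(\C^*)^b$.

\begin{theorem}\label{rays}
Let $X$ be a conically stratified cone. Suppose that each iterated slice has
finitely many rays, with respect to its own torus. Then every stratum of every
iterated slice has a Deodhar decomposition, and the conditions of Theorem
\ref{main} hold.
\end{theorem}

Let us say what was known and which ideas we borrow. Quadratic cones with the
action of a maximal torus were treated in \cite{MW}. The motivic Chern classes
of Schubert cells in $G/P$ are $K$-theoretic stable envelopes \cite{FRW,AMSS2}.
The Hecke algebra gives explicit formulas for their restrictions to fixed points
\cite{SZZ} and for their products with line bundles \cite{MNS}. Nonequivariant
Chern-Schwartz-MacPherson classes of Schubert cells are effective by
\cite{AMSS1}. Theorems \ref{main} and \ref{rays} do not assume an action of any
group except the torus.

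Our twisted classes are, up to normalization, those of Koncki and Weber
\cite{KW}. Twisting by $f^s$ and following the jumps in $s$ is the method of
\cite{BeBe}; in the theory of stable envelopes it is the change of the slope.
Condition (P) and the sums over chains of strata are close to the Seshadri
stratifications of \cite{CFL}. Attractive slices with finitely many rays are the
setting of \cite{BM}. For intersections of opposite Schubert cells the
decomposition into tori and affine spaces is due to Deodhar \cite{De}.

\section{Twisted Hirzebruch classes}\label{twisted}

Let $U$ be a smooth $\T$-variety of pure dimension with an equivariant map to
$M$. A \emph{completion} of $U$ is a smooth $\T$-variety $Y$ with a projective
equivariant map $\pi:Y\to M$ extending the given one, such that
$U=Y\setminus D$ for a simple normal crossing divisor $D=\bigcup_{i=1}^kD_i$.
All characteristic classes below are equivariant. We write
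$$\int_Y\gamma=\frac{(\pi_*\gamma)_{|0}}{eu(0)}\,.$$
By the Localization Theorem this is the usual sum over the components of
$Y^\T$. For $a\in\Q^k$ put
\begin{align}
\Phi(a)&=\int_Y td(Y)\,ch\big(\Omega^y_Y(\log D)\big)\,e^{-\sum a_iD_i}\notag\\
&=\int_Y td_y(Y)\prod_{i=1}^k\frac{(1+y)\,e^{-a_iD_i}}{1+y\,e^{-D_i}}\,.\label{Phi}
\end{align}
Here $\Omega^y=\sum_p y^p\Omega^p$, and $td_y$ is the multiplicative class
given by the series $x\frac{1+ye^{-x}}{1-e^{-x}}$. The second equality follows
from the residue sequence, which gives
$[\Omega^1_Y(\log D)]=[\Omega_Y^1]+\sum_i(1-[\O(-D_i)])$.

\begin{definition}
Let $\cL$ be a local system on $U$. Write its monodromy around $D_i$ as
$\exp(2\pi\sqrt{-1}\,a_i)$. We define
\begin{align*}
H(U,\cL)&=\Phi(a)\quad\text{with all }a_i\in(0,1]\,,\\
\Hl(U,\cL)&=\Phi(a)\quad\text{with all }a_i\in[0,1)\,.
\end{align*}
The genus $\chi_y(U,\cL)$ is the class $H(U,\cL)$ computed for the trivial torus
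and $M=0$.
\end{definition}

We have $mC_*(U\hookrightarrow Y)=\Omega^y_Y(\log D)\otimes\O(-D)$ by
\cite{MS}, see also \cite[\S5]{We}. So for trivial $\cL$ we recover the
localized Hirzebruch class and the $\chi_y$-genus. The class $\Hl(U)$ is the
logarithmic part considered in \cite{We}.

For any choice of the exponents $a_i$ of $\cL$ there is a line bundle $E$ on
$Y$, a Deligne extension, such that
$E^{\otimes m}\simeq\O(-m\sum a_iD_i)$ for some $m>0$. Assume that $Y$ is
connected and choose a linearization of $E$. Two linearizations of
$E^{\otimes m}$ differ by a character. Hence
\begin{equation}\label{deligne}
e^{-\sum a_iD_i}=T^{w}\,ch(E)
\end{equation}
for a rational weight $w$. In particular, by Riemann-Roch, $\chi_y(U,\cL)$ is a
polynomial with integer coefficients.

We will use the following invariance property.

\begin{theorem}[\cite{KW}]\label{kw}
Let $\phi:Y'\to Y$ be a map of completions of $U$, and let $A$ be a
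$\Q$-divisor supported on $D$. Then in equivariant $K$-theory
$$\phi_*\big(mC_*(U\hookrightarrow Y')\otimes\O(\lceil\phi^*A\rceil)\big)
=mC_*(U\hookrightarrow Y)\otimes\O(\lceil A\rceil)\,.$$
\end{theorem}

Denote by $(-)^\vee$ the substitution $T^w\mapsto T^{-w}$, $y\mapsto 1/y$. Let
$Y^{(j)}\subset Y$ be the set of points which lie on exactly $j$ components of
$D$, all of them having trivial monodromy. The local system $\cL$ extends to the
open set $\bigcup_jY^{(j)}$. We keep the same letter for extensions and
restrictions.

\begin{proposition}\label{basic}
The classes $H$ and $\Hl$ do not depend on the completion and they are
multiplicative with respect to products. Moreover
\begin{align}
\Hl(U,\cL)^\vee&=(-y)^{-\dim U}H(U,\cL^{-1})\,,\label{dual}\\
H(U,\cL)&=H(U\setminus Z,\cL)+H(Z,\cL)\,,\label{add}\\
\Hl(U,\cL)&=\sum_{j\geq0}(1+y)^jH(Y^{(j)},\cL)\,.\label{bdry}
\end{align}
In (\ref{add}) $Z\subset U$ is a smooth closed invariant subvariety.
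\end{proposition}

\begin{proof}
Any two completions are dominated by a third one. Let $\phi:Y'\to Y$ be a map
of completions and let $A=\sum a_iD_i$ with $a_i\in(0,1]$. The monodromy around
a component of the boundary $D'\subset Y'$ is given by its multiplicity in
$\phi^*A$. So the corresponding divisor on $Y'$ is
$$A'=\phi^*A-\lceil\phi^*A\rceil+D'.$$
Since $\lceil A\rceil=D$, Theorem \ref{kw}, Riemann-Roch and the projection
formula show that $Y$ and $Y'$ give the same class $H$. Multiplicativity is clear
from (\ref{Phi}).

Replace $y$ by $1/y$ and multiply $H_\T^{2j}$ by $(-1)^j$. The series
$x\frac{1+ye^{-x}}{1-e^{-x}}$ gets multiplied by $1/y$. In the remaining factors
of (\ref{Phi}) the exponent $a_i$ changes to $1-a_i$. Integration contributes
the sign $(-1)^{\dim U}$. Thus $\Phi(a)^\vee=(-y)^{-\dim U}\Phi(1-a)$. This is
(\ref{dual}), and it shows that $\Hl$ is well defined.

To prove (\ref{add}) choose $Y$ in which $\overline Z$ is smooth and transverse
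to all intersections of components of $D$. Then $\overline Z$ is a completion of
$Z$, and the blow-up of $Y$ along $\overline Z$ is a completion of
$U\setminus Z$. With these completions, for $W=U$, $Z$ or $U\setminus Z$ we get
$$H(W,\cL)=\int_Ytd(Y)\,ch\big(mC_*(W\hookrightarrow Y)\big)\,e^{D-A}.$$
Now use additivity of $mC_*$.

Finally let $a_i\in[0,1)$ and $I_0=\{i:a_i=0\}$. Insert into the integral
$\Phi(a)$ the factor
$$1=\sum_{I\subset I_0}\ \prod_{i\in I}(1-e^{-D_i})\prod_{i\in I_0\setminus I}e^{-D_i}.$$
The first product is the Chern character of the structure sheaf of
$D_I=\bigcap_{i\in I}D_i$. The restriction of $\Omega^1_Y(\log D)$ to $D_I$ is an
extension of the trivial bundle of rank $|I|$ by the logarithmic cotangent
bundle of $D_I$. Hence the summand indexed by $I$ is equal to
$(1+y)^{|I|}H(D_I\setminus\bigcup_{i\notin I}D_i,\cL)$. This gives (\ref{bdry}).
\end{proof}

By (\ref{add}) the class $H$ and the genus extend additively to singular
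varieties.

\begin{example}\label{cell}
Take $Y=\P^1$. We find $\chi_y(\C)=1+\delta$ and
$\chi_y(\C^*)=(1+y)\chi(\O(-2))=\delta$. For a nontrivial $\cL$ on $\C^*$ the
two exponents add up to $1$, so $\chi_y(\C^*,\cL)=(1+y)\chi(\O(-1))=0$.
Therefore
$$\chi_y\big(\C^a\times(\C^*)^b,\cL\big)=
\begin{cases}(1+\delta)^a\delta^b&\text{if $\cL$ is trivial,}\\
0&\text{otherwise.}\end{cases}$$
\end{example}

\section{Limits of the localized classes}

In this section $\T=\C^*$ acts on $M$ with positive weights, and $T=e^{-t}$ for
the basic character $t$. For trivial $\cL$ the statements below are the rigidity
theorem of \cite[\S7]{We} and the limit formula of \cite{We2}.

\begin{proposition}\label{limits}
Let $U\to M$ be an equivariant map and $\cL$ a local system on $U$.
\begin{enumerate}
\item If $U$ is mapped to $0$, then $H(U,\cL)=\chi_y(U,\cL)$.
\item If $0$ is not in the image of $U$, then $\lim_{T\to0}H(U,\cL)=0$.
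\item In general $\lim_{T\to\infty}H(U,\cL)=\chi_y(U,\cL)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By additivity we may assume that $U$ is smooth and connected. Let $C$ be a
component of $Y^\T$. In its contribution to (\ref{Phi}) only the factors coming
from the Chern roots $x$ of the normal bundle depend on $T$. They are
$$\frac{(1+y)\,e^{-a_ix}}{1-e^{-x}}\quad\text{for the divisors }D_i\supset C,
\qquad\frac{1+y\,e^{-x}}{1-e^{-x}}\quad\text{for the other roots.}$$
Here $e^{-x}=T^me^{-\epsilon}$, where $m\neq0$ is the weight and $\epsilon$ is
nilpotent. Since $0<a_i\leq1$, all these factors have finite limits at $T=0$ and
at $T=\infty$. The factor of $D_i$ tends to zero when $T^m\to0$.

(1) Here $Y$ is complete. By (\ref{deligne}) and Riemann-Roch the class
$H(U,\cL)$ is a finite combination of rational powers of $T$. Having finite
limits at $0$ and at $\infty$ it is constant. Its value at $T=1$ is the genus.

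(2) By additivity we may assume that some coordinate $z$ of $M$ does not vanish
on $U$. The divisor of $z$ on $Y$ is a nonnegative combination of the $D_i$. Its
equivariant class is a positive multiple of $t$. So for each $C$ some
$D_i\supset C$ has positive normal weight, and the contribution of $C$ tends to
zero as $T\to0$.

(3) Choose a complete variety $Y'\supset U$ with a simple normal crossing
boundary, which maps equivariantly to $(\P^1)^{\dim M}\supset M$. By (1) the
contributions of all its fixed components add up to $\chi_y(U,\cL)$. The
components lying over $0\in M$ give $H(U,\cL)$. On any other component $C$ some
coordinate $z$ is infinite. Near $C$ the function $1/z$ is regular, has negative
degree and vanishes only on the boundary. So some $D_i\supset C$ has negative
normal weight, and the contribution of $C$ tends to zero as $T\to\infty$.
\end{proof}

Restricting to one-parameter subgroups we see that (1) holds for any torus.

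\section{Passing to the slices}

From now on $X$ is a conically stratified $\T$-cone. For two strata we write
$U'\leq U$ if $U'\subset\overline U$. In that case, by (S), the stratum $U$ looks
near $U'$ like $U'\times V$, where $V$ is a stratum of $N_{U'}$.

Choose a norm on the ambient space of $N_{U'}$ for which the weight spaces are
orthogonal. The neighbourhood in (S) contains a tube
$\{(u,x):|x|<\varepsilon(u)\}$ with a continuous function $\varepsilon>0$. Using
a contracting one-parameter subgroup we see that the intersection of the tube
with $U'\times V$ is homotopy equivalent to $U'\times V$. Hence on the tube a
local system $\cL$ on $U$ is a product $\cL_{U'}\boxtimes\cM$. This defines a
local system $\cL_{U'}$ on $U'$ and a polynomial
$$R(U,U';\cL)=\chi_y(V,\cM)\,.$$
Note that $R(U,U;\cL)=1$ and $R(U,\{0\};\cL)=\chi_y(U,\cL)$.

The next formula generalizes the decomposition of a normal crossing divisor
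complement into logarithmic parts \cite[\S5]{We}. There the strata $V$ are tori
and the coefficients are powers of $\delta$.

\begin{proposition}\label{slices}
For a stratum $U\subset X$ and a local system $\cL$ on $U$
$$H(U,\cL)=\sum_{U'\leq U}R(U,U';\cL)\,\Hl(U',\cL_{U'})\,.$$
\end{proposition}

\begin{proof}
Let $Y\to\overline U$ be the log resolution of the pair
$(\overline U,\overline U\setminus U)$ which is functorial with respect to smooth
morphisms \cite[Ch.~3]{Ko}. It is equivariant and it is a completion of $U$. Fix
$U'\leq U$, and let $Y_V\to\overline V$ be the resolution constructed in the same
way for the corresponding stratum $V\subset N_{U'}$. By functoriality $Y$ and
$U'\times Y_V$ are isomorphic over a neighbourhood of $U'$.

Let $F^{(j)}$ be the part of $Y_V^{(j)}$ lying over the vertex of $N_{U'}$. Then
the part of $Y^{(j)}$ lying over $U'$ is $U'\times F^{(j)}$, and the local system
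on it is $\cL_{U'}\boxtimes\cM$. By (\ref{bdry}), additivity, multiplicativity
and Proposition \ref{limits}(1) we obtain
\begin{equation}\label{stalk}
\Hl(U,\cL)=\sum_{U'\leq U}\ell_{U'}\,H(U',\cL_{U'})\,,\qquad
\ell_{U'}=\sum_j(1+y)^j\chi_y(F^{(j)},\cM)\,.
\end{equation}

To identify $\ell_{U'}$ apply (\ref{bdry}) to $V\subset N_{U'}$, with the action
of a contracting one-parameter subgroup of $\T_{U'}$. Proposition
\ref{limits}(1,2) gives $\ell_{U'}=\lim_{T\to0}\Hl(V,\cM)$. By (\ref{dual}) and
Proposition \ref{limits}(3) it follows that
$$\ell_{U'}^\vee=(-y)^{-\dim V}\chi_y(V,\cM^{-1})\,.$$
Now apply $(-)^\vee$ to (\ref{stalk}) and use (\ref{dual}). The powers of $-y$
cancel, since $\dim U=\dim U'+\dim V$. We arrive at the required formula for
$\cL^{-1}$.
\end{proof}

\section{Summation over chains of strata}

Proposition \ref{slices} is one relation between $H$ and $\Hl$. Condition (P)
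provides another one, and together they determine both classes. For $s\in\Q$ let
$\cL f_U^s$ be the tensor product of $\cL$ with the local system which has the
monodromy of $f_U^s$.

\begin{theorem}\label{recursion}
For a stratum $U\neq\{0\}$ we have
$$\Hl(U,\cL)=\frac1{S_{w(U)}}\sum_{s}T^{(1-s)w(U)}
\sum_{U'<U}R(U,U';\cL f_U^s)\,\Hl\big(U',(\cL f_U^s)_{U'}\big)\,.$$
Here $s$ runs over a finite set of rational numbers in $(0,1]$. They are the
numbers for which $\cL f_U^s$ has trivial monodromy around some boundary
component of a fixed completion of $U$.
\end{theorem}

\begin{proof}
Put $w=w(U)$. Let $\sum m_iD_i$ be the divisor of $f_U$ on the completion $Y$.
The boundary $D$ is mapped to $\overline U\setminus U$, so all $m_i>0$ by (P).
The equivariant class of this divisor is $w$. Therefore
\begin{equation}\label{shift}
\Phi(b+sm)=T^{sw}\,\Phi(b)\qquad\text{for all }b\in\Q^k,\ s\in\Q\,.
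\end{equation}
Let $a\in[0,1)^k$ be the exponents of $\cL$. Consider the step function
$$G(s)=\Phi\big(a-\lfloor a+sm\rfloor\big)\,,\qquad 0\leq s\leq1\,.$$
It is continuous from the right, and it can jump only when some $a_i+sm_i$ is an
integer. The exponents of $\cL f_U^s$ are congruent to $a+sm$. Since all $m_i$
are positive, (\ref{shift}) gives
$$G(s)=T^{-sw}\Hl(U,\cL f_U^s)\,,\qquad G(s-0)=T^{-sw}H(U,\cL f_U^s)\,.$$
In particular $G(0)=\Hl(U,\cL)$ and $G(1)=T^{-w}\Hl(U,\cL)$. Adding up the jumps
we find
$$(1-T^{-w})\,\Hl(U,\cL)=\sum_sT^{-sw}\big(H(U,\cL f_U^s)-\Hl(U,\cL f_U^s)\big)\,.$$
Multiply by $T^w$ and apply Proposition \ref{slices}.
\end{proof}

Since $\Hl(\{0\})=1$, iteration gives a closed formula.

\begin{corollary}\label{chains}
The class $\Hl(U,\cL)$ is a finite sum of products
$$\prod_{j=1}^r\frac{T^{(1-s_j)w(U_j)}}{S_{w(U_j)}}\;
R\big(U_j,U_{j+1};\cL_jf_{U_j}^{s_j}\big)\,.$$
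The sum is taken over the chains $U=U_1>U_2>\dots>U_{r+1}=\{0\}$ and over the
numbers $s_j$ of Theorem \ref{recursion}. The local systems are $\cL_1=\cL$ and
$\cL_{j+1}=(\cL_jf_{U_j}^{s_j})_{U_{j+1}}$.
\end{corollary}

This formula explains the role of simplicial toric varieties. The terms indexed
by one chain look like the sum over the lattice points of a simplicial cone with
the edges $w(U_1),\dots,w(U_r)$. The geometry of $X$ enters only through the
points and their weights, which are products of genera.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). Then all the polynomials $R$ have nonnegative integer coefficients
in $\delta$. Since $T^w=1+S_w$ and $1-s_j\geq0$, Corollary \ref{chains} shows
that $\Hl(U,\cL)$ is positive. By Proposition \ref{slices} so is $H(U,\cL)$. The
same argument applies to each iterated slice, so (2) holds.

The strata in a chain are distinct. Hence the product (\ref{numerator}) is a sum
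of monomials $\delta^kT^w$, where $w$ is a nonnegative rational combination of
the weights of $M$. On the other hand it is a rational function in the integral
characters. Characters from different cosets of the lattice are linearly
independent over such functions, and there are no cancellations in our sum. So
each $w$ is integral, and $T^w$ is a product of the factors $1+S_{t_i}$.

Assume (2) and restrict $H(V,\cL)$ to a contracting one-parameter subgroup. Each
$S_w$ becomes $T^c-1$ with $c>0$. In the numerator of Definition \ref{defpos}
the coefficient of the highest power of $T$ is a polynomial in $\delta$ with
nonnegative coefficients. In the denominator that coefficient is equal to $1$.
The limit at $T=\infty$ exists, so it is either this polynomial or zero. By
Proposition \ref{limits}(3) the limit is $\chi_y(V,\cL)$.
\end{proof}

\begin{example}
Let $X=\{x_1x_2=x_3^2\}$, with the weights $2t_1$, $2t_2$, $t_1+t_2$, and put
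$T_i=e^{-t_i}$. The strata are
$$U=\{x_1\neq0\}\simeq\C^*\times\C\,,\qquad U'=\{x_1=0,\ x_2\neq0\}\,,\qquad\{0\}\,.$$
The slice $N_{U'}$ is a line with the coordinate $z=x_3/x_2$, and
$f_U=x_1=x_2z^2$. We have
$$\Hl(U')=\frac{\delta}{S_{2t_2}}\,,\qquad
\Hl(U',x_2^{1/2})=\frac{\delta\,T_2}{S_{2t_2}}\,.$$
For $U$ only $s=\frac12$ and $s=1$ contribute:
$$\Hl(U)=\frac{\delta^2(1+T_1T_2)}{S_{2t_1}S_{2t_2}}+\frac{\delta(1+\delta)}{S_{2t_1}}\,.$$
By Proposition \ref{slices}
$$H(U)=\Hl(U)+\delta\,\Hl(U')+\delta(1+\delta)
=\delta^2\,\frac{T_1T_2+T_1^2T_2^2}{S_{2t_1}S_{2t_2}}+\delta\,\frac{T_1^2}{S_{2t_1}}\,.$$
This agrees with the toric computation of \cite[\S12]{We}.
\end{example}

\section{Cones with finitely many rays}

For a one-parameter subgroup $\xi$ of $\T$ and a stratum $U$ let
$$U^\xi=\{x\in U:\ \lim_{z\to0}\xi(z)x=0\}\,.$$
If $\xi$ is positive on all the weights of $M$, then $U^\xi=U$. By Example
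\ref{cell} a variety with a Deodhar decomposition has all twisted genera
nonnegative in $\delta$. So Theorem \ref{rays} follows from the next statement.
The induction forces us to consider all $\xi$.

\begin{proposition}
Suppose that each iterated slice of $X$ has finitely many rays. Then for every
stratum $U$ and every $\xi$ the set $U^\xi$ has a Deodhar decomposition.
\end{proposition}

\begin{proof}
We argue by induction on $\dim X$, and we may assume that $U\neq\{0\}$. Fix a
one-parameter subgroup $\nu$ positive on all the weights of $M$. Define the slope
of a weight $w$ as $\langle\xi,w\rangle/\langle\nu,w\rangle$. The set $U^\xi$
depends only on which slopes are positive. We can replace $\xi$ by a multiple of
$\xi-\varepsilon\nu$ with a small rational $\varepsilon>0$ and then perturb it.
So we may assume that two weights of $M$ have equal slopes only if they are
proportional.

Write $M=\bigoplus M_c$ according to the slopes. Every nonzero point of $M_c$ has
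a one-dimensional orbit. Hence $X\cap M_c$ consists of the vertex and of finitely
many rays. Let $\eta_c$ be an integral positive multiple of $\xi-c\nu$. Its fixed
subspace is $M_c$. For $x\neq0$ the limit $\lim_{z\to0}\eta_c(z)x$ exists and is
nonzero exactly when $c$ is the smallest slope occurring in $x$. Therefore
$$U^\xi=\bigsqcup_{c>0}\ \bigsqcup_{\rho\subset X\cap M_c}U_\rho\,,\qquad
U_\rho=\{x\in U:\ \lim_{z\to0}\eta_c(z)x\in\rho\}\,,$$
where $\rho$ runs over the rays. The sets $U_\rho$ are locally closed.

Suppose that $U_\rho$ is not empty, and let $U'\leq U$ be the stratum containing
$\rho$. An invariant open set containing $\rho$ contains all the points attracted
to $\rho$. This applies to both neighbourhoods in (S). Hence
$$U_\rho\simeq U'_\rho\times V^{\eta}\,,$$
where $V\subset N_{U'}$ is the stratum corresponding to $U$ and $\eta$ is the
image of $\eta_c$ in $\T_{U'}$. Since $\dim N_{U'}<\dim X$, the second factor has
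a Deodhar decomposition.

The ray $\rho\simeq\C^*$ is a component of the fixed set of $\eta_c$ in the
smooth variety $U'$. By \cite{BB} the map $U'_\rho\to\rho$ is a locally trivial
fibration whose fibre is an affine space with positive weights. Let $J$ be the
ideal of $\rho$ in $U'_\rho$. The graded module $J/J^2$ is projective over
$\C[z,z^{-1}]$, so it has a homogeneous basis. Lifting this basis to $J$ we get
an isomorphism $U'_\rho\simeq\C^*\times\C^a$.
\end{proof}

The class of cones in Theorem \ref{rays} is closed under products. Indeed, take
the product of the tori and of the stratifications, with
$f_{U_1\times U_2}=f_{U_1}f_{U_2}$ and
$N_{U_1\times U_2}=N_{U_1}\times N_{U_2}$. Here $f_{\{0\}}=1$. A ray of the
product is a ray of one of the factors.

\section{Toric varieties}

\begin{corollary}
Let $X$ be a normal affine toric variety with a fixed point. Then the classes
$H(U,\cL)$ and $\Hl(U,\cL)$ are positive for each orbit $U$ and each local system
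$\cL$.
\end{corollary}

\begin{proof}
Let $\sigma$ be the cone of $X$, and stratify $X$ by the orbits. An orbit $U$
corresponds to a face of $\sigma^\vee$. For $f_U$ take a monomial from the
relative interior of that face. The stabilizer $\T_U$ of $U$ is a direct factor
of $\T$. The smallest invariant open set containing $U$ is a product
$U\times N_U$, where $N_U$ is an affine toric variety of $\T_U$ with a fixed
point. So the stratification is conical and Theorem \ref{rays} applies.
\end{proof}

\begin{remark}
In \cite[\S13]{We} a certain non-simplicial cone of dimension four is said to
have a non-positive Hirzebruch class. That class is in fact positive, even for
the embedding used there. Triangulate $\sigma^\vee$ without new edges, and fix a
generic vector $v$ in its interior. Assign an interior point $m$ to the maximal
simplicial cone which contains $m-\varepsilon v$ for small $\varepsilon>0$. The
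interior becomes a disjoint union of half-open simplicial cones of full
dimension. The summation of \cite[\S13]{We} applies to each of them, and no signs
appear.
\end{remark}

\section{Schubert and Richardson varieties}

Let $G$ be a semisimple group, $B^\pm$ opposite Borel subgroups and
$P\supset B^+$ a parabolic subgroup. Embed $G/P$ in $\P(V_\lambda)$, where
$V_\lambda$ is irreducible of highest weight $\lambda$. For a fixed point $x$ of
the maximal torus let $x\lambda$ be the weight of the corresponding line and $p_x$
the extremal Pl\"ucker coordinate. Put
$$X_x^\circ=B^+x\,,\qquad Y_x^\circ=B^-x\,,\qquad R^\circ_{u,v}=Y_u^\circ\cap X_v^\circ\,,$$
and omit the circle for the closures. For $u\leq v$ the variety $R_{u,v}^\circ$
is smooth and irreducible, and $R_{u,v}=Y_u\cap X_v$, see \cite{Ri}. The cells
$X_x^\circ$ and $Y_x^\circ$ are defined in their closures by $p_x\neq0$.

The following lemma is known \cite{KL,KWY}. We recall the short proof.

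\begin{lemma}\label{chart}
Let $\Omega_x=\{p_x\neq0\}\subset G/P$. There is an equivariant isomorphism
$\Omega_x\simeq X_x^\circ\times Y_x^\circ$ which maps $R^\circ_{a,b}\cap\Omega_x$
onto $R^\circ_{a,x}\times R^\circ_{x,b}$ for all $a,b$.
\end{lemma}

\begin{proof}
A unipotent group $N$, normalized by the torus, acts simply transitively on
$\Omega_x$. Let $N^\pm=N\cap B^\pm$. Then $X_x^\circ=N^+x$ and $Y_x^\circ=N^-x$.
Each $n\in N$ has unique factorizations $n=n_+n_-=m_-m_+$. Send $nx$ to
$(m_+x,n_-x)$. The first component lies in the $B^-$-orbit of $nx$ and the second
one in its $B^+$-orbit. The inverse map is given by the factorization
$n_-m_+^{-1}=n_+^{-1}m_-$.
\end{proof}

Thus near $u$ the Schubert variety $X_v$ is the product of a vector space and of
the Kazhdan-Lusztig variety $K_{u,v}=Y_u^\circ\cap X_v$.

\begin{theorem}
The following cones satisfy the assumptions of Theorem \ref{rays}:
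\begin{enumerate}
\item the variety $K_{u,v}$, stratified by the sets $R^\circ_{u,x}$ for
$u\leq x\leq v$;
\item the affine cone over $R_{u,v}\subset\P(V_\lambda)$, stratified by the vertex
and by the punctured cones over $R^\circ_{a,b}$ for $u\leq a\leq b\leq v$.
\end{enumerate}
In (1) the maximal torus acts, in (2) its product with the scalars. Consequently
the Hirzebruch classes and the logarithmic classes of all these strata are
positive.
\end{theorem}

\begin{proof}
(1) The cell $Y_u^\circ$ is a representation whose weights are distinct negative
roots. So $K_{u,v}$ is a cone with finitely many rays. Condition (P) holds for
$R^\circ_{u,x}$ with the function $p_x/p_u$. By Lemma \ref{chart}
$$K_{u,v}\cap\Omega_x\simeq R^\circ_{u,x}\times K_{x,v}\,.$$
This gives (S), by induction on the dimension.

(2) The rays lie over the fixed points of $G/P$, so there are finitely many of
them. Condition (P) holds with the function $p_ap_b$. Apply Lemma \ref{chart} at
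$b$, and then to the first factor at $a$. We obtain an invariant neighbourhood of
$R^\circ_{a,b}$ in $R_{u,v}$ isomorphic to
$$(Y_u\cap X_a^\circ)\times R^\circ_{a,b}\times K_{b,v}\,,$$
and the isomorphism preserves the strata. The first factor is a Kazhdan-Lusztig
variety for the opposite Borel subgroup. Over this neighbourhood the punctured
cone is trivialized by $p_b$. So (S) holds with the slice
$(Y_u\cap X_a^\circ)\times K_{b,v}$, on which the square of the maximal torus
acts. This slice is a product of two cones of type (1).
\end{proof}

For a Schubert cell the result reads as follows. The localized Hirzebruch class of
$X_v^\circ$ at $u$ is equal to
$$H(R^\circ_{u,v})\prod_\beta\frac{\delta+S_\beta+\delta S_\beta}{S_\beta}\,,$$
where $\beta$ runs over the weights of $X_u^\circ$. Theorem \ref{main}, applied to
the torus of the adjoint group, says that
$$H(R^\circ_{u,v})\prod_{u<x\leq v}S_{x\lambda-u\lambda}$$
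is a polynomial with nonnegative integer coefficients in $\delta$ and in the
variables $S_{-\alpha}$ for the simple roots $\alpha$. The weights
$x\lambda-u\lambda$ are tangent weights of $\P(V_\lambda)$ at $u$.

\section{Limits of the method}

We first show that the assumptions cannot be dropped.

\begin{example}
Stratify $\C^2$, with the scalar action of $\C^*$, by three lines through the
origin. This stratification is conical, but there are infinitely many rays. The
genus of the open stratum is $\delta^2-\delta$. Hence its Hirzebruch class is not
positive.
\end{example}

\begin{example}
Without (P) the genera do not control positivity. Let $Z$ be the blow-up of
$\P^2$ at the base points of a general pencil of quartics. The class $F$ of a
member of the pencil is nef and $c_1(Z)F=-4$. So there is a very ample class $h$
with $c_1(Z)h<0$. Let $U$ be the punctured cone over $(Z,h)$, with the scalar
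action. The surface $Z$ is a disjoint union of affine spaces, so $U$ has a Deodhar
decomposition. Substitute $T=e^{\delta t}$ and let $\delta\to0$. Then $H(U)$ tends
to
$$\int_Z\frac{c(Z)}{t-h}=\frac{c_2(Z)}t+\frac{c_1(Z)h}{t^2}+\frac{h^2}{t^3}\,.$$
For a positive function such a limit has nonnegative coefficients. Thus $H(U)$ is
not positive.
\end{example}

Two questions are not settled here. First, our denominators are given by the
functions $f_U$. We do not know whether, for every cone in Theorem \ref{rays},
the numerator remains positive for a minimal embedding.

Second, our positivity is local. Kumar \cite{Ku} conjectured that the global
Chern-Schwartz-MacPherson class of $R^\circ_{u,v}$ is a nonnegative combination of
Schubert classes. The cones over $R_{u,v}$ see only the products of this class
with powers of ample divisors, and our method does not prove that conjecture. We
ask: is there an analogue of Theorem \ref{recursion} in which the function $f_U$
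is replaced by a Schubert condition of higher codimension?

\begin{thebibliography}{AMSS23}

\bibitem[AMSS23]{AMSS1}
P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann, and C.~Su.
\newblock Shadows of characteristic cycles, Verma modules, and positivity of
Chern-Schwartz-MacPherson classes of Schubert cells.
\newblock {\em Duke Math. J.}, 172, 2023.

\bibitem[AMSS19]{AMSS2}
P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann, and C.~Su.
\newblock Motivic Chern classes of Schubert cells, Hecke algebras, and
applications to Casselman's problem.
\newblock arXiv:1902.10101.

\bibitem[BeBe93]{BeBe}
A.~Beilinson and J.~Bernstein.
\newblock A proof of Jantzen conjectures.
\newblock {\em Adv. Soviet Math.}, 16, Part 1:1--50, 1993.

\bibitem[BB73]{BB}
A.~Bia{\l}ynicki-Birula.
\newblock Some theorems on actions of algebraic groups.
\newblock {\em Ann. of Math. (2)}, 98:480--497, 1973.

\bibitem[BM01]{BM}
T.~Braden and R.~MacPherson.
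\newblock From moment graphs to intersection cohomology.
\newblock {\em Math. Ann.}, 321:533--551, 2001.

\bibitem[CFL23]{CFL}
R.~Chiriv\`{\i}, X.~Fang, and P.~Littelmann.
\newblock Seshadri stratifications and standard monomial theory.
\newblock {\em Invent. Math.}, 234, 2023.

\bibitem[Deo85]{De}
V.~V. Deodhar.
\newblock On some geometric aspects of Bruhat orderings. I.
\newblock {\em Invent. Math.}, 79:499--511, 1985.

\bibitem[FRW18]{FRW}
L.~M. Feh\'er, R.~Rim\'anyi, and A.~Weber.
\newblock Motivic Chern classes and K-theoretic stable envelopes.
\newblock arXiv:1802.01503.

\bibitem[KL79]{KL}
D.~Kazhdan and G.~Lusztig.
\newblock Representations of Coxeter groups and Hecke algebras.
\newblock {\em Invent. Math.}, 53:165--184, 1979.

\bibitem[KWY13]{KWY}
A.~Knutson, A.~Woo, and A.~Yong.
\newblock Singularities of Richardson varieties.
\newblock {\em Math. Res. Lett.}, 20:391--400, 2013.

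\bibitem[Kol07]{Ko}
J.~Koll\'ar.
\newblock {\em Lectures on resolution of singularities}.
\newblock Annals of Mathematics Studies 166, Princeton University Press, 2007.

\bibitem[KW22]{KW}
J.~Koncki and A.~Weber.
\newblock Twisted motivic Chern class and stable envelopes.
\newblock {\em Adv. Math.}, 404, 2022.

\bibitem[Kum24]{Ku}
S.~Kumar.
\newblock Conjectural positivity of Chern-Schwartz-MacPherson classes for
Richardson cells.
\newblock {\em Int. Math. Res. Not.}, 2024.

\bibitem[MS15]{MS}
L.~Maxim and J.~Sch\"urmann.
\newblock Characteristic classes of singular toric varieties.
\newblock {\em Comm. Pure Appl. Math.}, 68, 2015.

\bibitem[MNS23]{MNS}
L.~C. Mihalcea, H.~Naruse, and C.~Su.
\newblock Chevalley formulae for the motivic Chern classes of Schubert cells and
for the stable envelopes.
\newblock Preprint, 2023.

\bibitem[MW15]{MW}
M.~Mikosz and A.~Weber.
\newblock Equivariant Hirzebruch class for quadratic cones via degenerations.
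\newblock {\em J. Singul.}, 12:131--140, 2015.

\bibitem[Ric92]{Ri}
R.~W. Richardson.
\newblock Intersections of double cosets in algebraic groups.
\newblock {\em Indag. Math. (N.S.)}, 3:69--77, 1992.

\bibitem[SZZ20]{SZZ}
C.~Su, G.~Zhao, and C.~Zhong.
\newblock On the K-theory stable bases of the Springer resolution.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 53, 2020.

\bibitem[Web16]{We}
A.~Weber.
\newblock Equivariant Hirzebruch class for singular varieties.
\newblock {\em Selecta Math. (N.S.)}, 22, 2016. arXiv:1308.0788.

\bibitem[Web14]{We2}
A.~Weber.
\newblock Hirzebruch class and Bia{\l}ynicki-Birula decomposition.
\newblock arXiv:1411.6594.

\end{thebibliography}
\end{document}
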